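\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\su}{\mathsf u}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}

\title{\textbf{Robust Heterodimensional Cycles in One-Parameter Unfoldings of Shilnikov Loops with a $\mathbb Z_2$ Symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We prove that $C^1$-robust heterodimensional cycles appear in every one-parameter family of $\mathbb Z_2$-symmetric flows that splits a non-degenerate pair of Shilnikov loops, provided the eigenvalues at the saddle-focus satisfy explicit inequalities. The main one is that the saddle index is less than $1/3$. In the whole range of saddle indices below $1/2$, one more parameter suffices.

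\section{Introduction}

A heterodimensional cycle consists of two hyperbolic periodic orbits of different indices (dimensions of their unstable manifolds) and two orbits that connect them in opposite directions. A generic perturbation destroys such a cycle. If one of the periodic orbits is replaced by a suitable hyperbolic set, a blender, then both connections can survive all $C^1$-small perturbations \cite{bd96}. Bonatti and D\'iaz \cite{bd08} proved that every cycle whose indices differ by one is $C^1$-approximated by robust cycles, and Li and Turaev \cite{lt24} extended this to all smoothness classes. A concrete differential equation has only a few coefficients to vary. It therefore matters how many parameters are needed to reach robust cycles, and which ones.

We study this question near homoclinic loops to a saddle-focus. If the saddle index $\rho$ is less than $1/2$, bifurcations of one loop produce periodic orbits of indices 2 and 3 \cite{os87}. These orbits do not form cycles, since the dynamics near a single non-degenerate loop is three-dimensional \cite{tu96}. Li and Turaev \cite{lt17} showed that a system with a symmetric pair of loops can be approximated by symmetric systems with heterodimensional cycles; see \cite{li17} for the non-symmetric case and \cite{lt20} for pairs of homoclinic tangencies. The symmetric bifurcation has codimension one. Nevertheless, the construction in \cite{lt17} adjusts three quantities: the splitting of the loops, the value of $\rho$, and an auxiliary parameter supplied by a localised perturbation. The resulting cycles are not claimed to be robust.

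The general theorems that give robust cycles in prescribed families use two parameters, a splitting parameter and a modulus. This is so for unfoldings of heterodimensional cycles \cite{lt24} and of homoclinic tangencies \cite{llst22}. It is also shown in \cite{lt24} that, for a fixed modulus, the outcome near a heterodimensional cycle depends on arithmetic conditions.

We prove that for a symmetric pair of Shilnikov loops the splitting parameter alone is enough, in an explicit open range of eigenvalues (Theorem \ref{thm1}). This range contains the Lorenz-type systems with $\rho<1/3$. For the remaining eigenvalues with $\rho<1/2$, we show that two explicit parameters are enough (Theorem \ref{thm2}). We do not know whether \emph{every} one-parameter family works in this remaining range; a residual set of families does (Corollary \ref{cor}). Unlike in \cite{lt17}, the systems we find are not required to have homoclinic loops along with the cycles, as that would be a further equality-type condition.

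\subsection{Problem Setting}

All systems and families are $C^\infty$. Let $X$ be a vector field in $\mathbb R^n$, $n\geqslant4$, with an equilibrium $O$ whose unstable manifold is one-dimensional. Let one of the separatrices, $\Gamma^+$, be a homoclinic loop. The first four conditions are those of \cite{lt17}.

\medskip
(C1) The loop is not contained in $W^{ss}(O)$, and along the loop the extended unstable manifold $W^{uE}(O)$ is transverse to the leaves of the strong-stable foliation of $W^s(O)$.

(C2) The eigenvalues at $O$ are $\gamma>0$, a simple pair $-\lambda\pm i\omega$ with $\lambda,\omega>0$, and $n-3$ eigenvalues with real parts less than $-\lambda$.

(C3) $\rho=\lambda/\gamma<1/2$.

(C4) $X$ is invariant under a linear involution $R$ that fixes $O$, equals $-\mathrm{id}$ on the eigenline of $\gamma$, and equals $\mathrm{id}$ on the eigenplane of $-\lambda\pm i\omega$.
\medskip

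Here $W^{uE}(O)$ is a three-dimensional invariant manifold tangent at $O$ to the eigenspace of $\gamma$ and $-\lambda\pm i\omega$. By (C4), $\Gamma^-=R\Gamma^+$ is a second loop. The bound in (C3) cannot be raised, since for $\rho>1/2$ there are no orbits of index 3 near the loops.

As the two loops are distinct, $R=-\mathrm{id}$ on a non-trivial subspace of the strong-stable eigenspace. We call the eigenvalues on this subspace \emph{odd}, and denote by $-\alpha$ the largest of their real parts. Thus $\alpha>\lambda$.

\medskip
(C5) One of the following holds.
\begin{itemize}
\item[(a)] $\alpha>\max\{\gamma,3\lambda\}$.
\item[(b)] $\alpha<\max\{\gamma,3\lambda\}$ and $\alpha\notin\{\gamma,\,3\lambda,\,(\gamma+3\lambda)/2\}$. The odd eigenvalues with real part $-\alpha$ are either one simple real eigenvalue (then we put $\varpi=0$) or one simple pair $-\alpha\pm i\varpi$ with $\varpi/\omega$ irrational. The two coefficients of the return map in \eqref{nondeg} are non-zero.
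\end{itemize}

Case (a) involves only the eigenvalues. Case (b) is a condition of general position which covers the rest: we show in Section \ref{sec:lem1} that (C5) is dense among the systems satisfying (C1)--(C4). For $n=4$ it is also open.

We say that a system has a \emph{robust heterodimensional cycle} if it has a basic hyperbolic set $\Lambda$ of index 2 and a hyperbolic periodic orbit $Q$ of index 3 such that
\[
W^u(\Lambda)\cap W^s(Q)\neq\emptyset,\qquad W^u(Q)\cap W^s(\Lambda)\neq\emptyset,
\]
and the same holds for the continuations of $\Lambda$ and $Q$ in every $C^1$-close system, symmetric or not.

\subsection{An example}

Consider the four-dimensional Lorenz model
\[
\dot x=\sigma(y-x),\qquad \dot y=x(r-z)-y,\qquad \dot z=xy-bz+\omega u,\qquad \dot u=-bu-\omega z,
\]
with the symmetry $(x,y,z,u)\mapsto(-x,-y,z,u)$. Here $\lambda=b$, while $\gamma$ and $-\alpha$ are the roots of $(s+\sigma)(s+1)=\sigma r$. Hence $\alpha=\gamma+\sigma+1$, and the inequalities $3\lambda<\gamma<\alpha$ reduce to
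\[
\sigma r>(\sigma+3b)(1+3b).
\]
For $\sigma=10$, $b=8/3$ this means $r>16.2$. It includes the values $r=25$, $\omega=7$, near which a wild attractor and homoclinic loops were found numerically in \cite{gkt21}. Suppose that in this range a loop satisfies (C1) and splits with non-zero velocity as one coefficient varies. Then, by Theorem \ref{thm1}, the model itself has robust heterodimensional cycles for intervals of values of that coefficient. We do not verify these two hypotheses here.

\section{Results}

Fix any neighbourhood $\mathcal U$ of $O\cup\Gamma^+\cup\Gamma^-$. All the cycles below lie in $\mathcal U$, and all families consist of $R$-symmetric systems. We denote by $\mu$ the splitting parameter of the loops.

\subsection{Birth of robust cycles in one-parameter families}

\begin{thm}\label{thm1}
Let $X$ satisfy (C1)--(C5) and
\[
3\lambda<\min\{\gamma,\alpha\}.
\]
Let $X_\mu$ be any family with $X_0=X$ in which the loops split with non-zero velocity. Then on each side of $\mu=0$ there is a sequence of intervals, converging to $0$, in which $X_\mu$ has a robust heterodimensional cycle. Each of these intervals contains a value of $\mu$ for which $X_\mu$ has a symmetric pair of heterodimensional cycles associated with periodic orbits of indices 2 and 3.
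\end{thm}

In particular, if $3\lambda<\gamma<\alpha$, nothing is assumed beyond (C1)--(C4).

Let us outline the proof. The Poincar\'e map winds each half of a cross-section into a spiral. We choose $\mu$ so that the tip of one turn lies close to $W^s(O)$. By the symmetry, the tip of the mirror spiral lies there too. Orbits that stay near the tips may follow either loop at each round, so the inverse map has two branches. After rescaling, both are close to the same quadratic map of an interval.

The condition $3\lambda<\min\{\gamma,\alpha\}$ says that the distance between the two branches tends to zero on the scale of this quadratic map. Near its saddle-node bifurcation the branches therefore approximate two different flows, $\dot Y=1-Y^2$ and $\dot Y=-1-Y^2$. On $(-1,1)$ these flows move points in opposite directions and do not commute. Their compositions give a blender and a periodic orbit of the other index.

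Several ingredients are known. Rescaling to a quadratic map is the standard tool near homoclinic tangencies \cite{gst08}. Producing blenders from a saddle-node is an idea of Bonatti and D\'iaz \cite{bd08}. The covering property that we use goes back to \cite{bd96}; see \cite{np12,bkr14} for its form for iterated function systems, and \cite{br15} for such systems close to the identity. The new point is that the symmetry supplies the second branch at the required distance, with no second parameter.

\subsection{Two-parameter families}

Put
\[
\nu=\max\Big\{3-\frac{\gamma}{\lambda},\ 6-\frac{2\alpha}{\lambda}\Big\}.
\]
Theorem \ref{thm1} deals with the case $\nu<0$. For $\nu\geqslant0$ the two branches are no longer close, and we use $\nu$ as a second parameter.

\begin{thm}\label{thm2}
Let $X$ satisfy (C1)--(C5), and let $X_{\mu,\varepsilon}$ be a family with $X_{0,0}=X$. Suppose that $\nu(X_{0,\varepsilon})$ is not constant on any neighbourhood of $\varepsilon=0$. If (C5b) holds with $\varpi\neq0$, suppose also that $\varpi/\omega$ is constant at $\mu=0$. Then every neighbourhood of $(0,0)$ contains an open set of parameter values with robust heterodimensional cycles. It also contains parameter values with a symmetric pair of heterodimensional cycles associated with periodic orbits of indices 2 and 3.
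\end{thm}

In case (a), the two theorems together apply to every family with the parameters $(\mu,\rho)$.

\begin{cor}\label{cor}
Every system satisfying (C1)--(C4) is a limit of symmetric systems with robust heterodimensional cycles. Among the one-parameter families that split such loops with non-zero velocity, those in which robust cycles accumulate on the moment of bifurcation form a residual set.
\end{cor}

\begin{proof}
Achieve (C5) by a small perturbation, and apply Theorem \ref{thm2} to a family in which $\varepsilon$ changes $\lambda$ and no other part of the spectrum. This gives systems $X'\to X$ with robust cycles. Adding $X'-X$ to a family through $X$, we see that the families having a robust cycle within distance $1/j$ of the moment of bifurcation are dense. They form an open set for each $j$.
\end{proof}

An approximation statement of this kind can also be approached by combining \cite{lt17} with \cite{lt24}. The content of Theorems \ref{thm1} and \ref{thm2} is that the family is prescribed.

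\section{Proof of Theorem \ref{thm1}}

We describe the Poincar\'e map, rescale its two inverse branches, and prove a criterion for robust cycles. Sections \ref{sec:map}--\ref{sec:crit} do not use the assumption $\nu<0$, and serve for Theorem \ref{thm2} as well.

\subsection{Construction of the Poincar\'e map}\label{sec:map}

As in \cite{lt17}, we straighten $W^s_{loc}(O)$ and $W^u_{loc}(O)$, rescale the time, and linearise the leading coordinates on $W^s_{loc}(O)$; see \cite[Appendix A]{sstc}. These operations commute with $R$ and depend smoothly on parameters. Near $O$ we obtain
\begin{equation}\label{nf}
\dot x=x,\qquad \dot w=Aw+\mathcal N(x,w),\qquad w=(y_1,y_2,z),\qquad R(x,w)=(-x,Sw).
\end{equation}
The matrix $A$ is block diagonal, and its $(y_1,y_2)$-block $A_0$ has the eigenvalues $-\rho\pm i\omega$. We have $\mathcal N(x,0)=0$ and $D_w\mathcal N(0,0)=0$, and the first two components of $\mathcal N(0,w)$ vanish. The involution $S$ changes only $z$. From now on $\gamma=1$. After scaling, \eqref{nf} holds in the unit box, with $\mathcal N$ small.

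Let $\Pi\subset\{y_2=0\}$ be a symmetric cross-section to both loops, with coordinates $(x,y,z)$. Here $y$ is proportional to $y_1$, and is normalised so that $\Gamma^+$ first meets $\Pi$ at
\[
M=(\mu,1,z^+).
\]
Since the loops are distinct, $Sz^+\neq z^+$. Denote by $T$ the Poincar\'e map on $\{x>0\}$. On $\{x<0\}$ the Poincar\'e map is $RTR$. A point with $x=e^{-\tau}$ reaches $\{x=1\}$ in time $\tau$.

In case (a) fix $\beta$ with $\max\{1,3\rho\}<\beta<\min\{\alpha,1+\rho\}$. In case (b) put $\beta=\alpha$.

\begin{lem}\label{lem:map}
As $\tau\to+\infty$,
\begin{equation}\label{T}
T(e^{-\tau},y,z)=M+e^{-\rho\tau}\big(y\Re(\mathbf a e^{i\omega\tau})+o(1)\big),
\end{equation}
where the components $a_x,a_y$ of $\mathbf a\in\mathbb C^{n-1}$ are linearly independent over $\mathbb R$. Moreover,
\begin{equation}\label{switch}
\Delta:=T(e^{-\tau},y,Sz)-T(e^{-\tau},y,z)=O(e^{-\beta\tau}),
\end{equation}
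and in case (b) we have $\Delta=e^{-\alpha\tau}\big(\Re(\mathbf c(y,z)e^{i\varpi\tau})+o(1)\big)$ with a smooth function $\mathbf c$. These estimates hold for all derivatives in $(\tau,y,z)$, uniformly in the parameters.
\end{lem}

Formula \eqref{T} is standard \cite{os87,sstc,lt17}. The estimate of $\Delta$ is what lets us compare the two loops. The lemma is proved in Section \ref{sec:lem1}.

Let $\tau_k=\tau_0+\pi k/\omega$ be the critical points of $e^{-\rho\tau}\Re(a_xe^{i\omega\tau})$, and let $r=r_k$ be the critical values. Their signs alternate. Put $x_k=e^{-\tau_k}$. Then
\[
|r|\asymp x_k^{\rho},\qquad x_k=o(r^2),
\]
where $\asymp$ means equality up to a factor bounded away from zero and infinity. Unless stated otherwise, asymptotic notation now refers to $k\to\infty$.

Near $M$ we use the coordinates $(\xi,\eta,\zeta)$ defined by
\[
(x,y,z)=M+r(\xi,\eta,\zeta).
\]
By \eqref{T}, the coordinates $(\xi,\eta,\zeta)$ of $T(x_ke^{-t},y,z)$ converge to functions independent of $z$. The limits of $\xi$ and $\eta$ are $y\,m_1(t)$ and $y\,m_2(t)$, where
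\[
m_1(0)=1,\qquad m_1'(0)=0,\qquad m_1''(0)<0,\qquad m_1m_2'-m_1'm_2\neq0 .
\]
Hence, for $(\xi,\eta)$ in a fixed neighbourhood of $(1,\eta_0)$, where $\eta_0=m_2(0)$, we can write
\[
t=\Theta(\xi,\eta,z),\qquad y=\Phi(\xi,\eta,z),\qquad \zeta=H(\xi,\eta,z).
\]
These functions converge with all derivatives to functions $\Theta_0,\Phi_0,H_0$ independent of $z$. Since $\Phi_0=\xi/m_1(\Theta_0)$, at the point $(1,\eta_0)$ we have
\begin{equation}\label{fold}
\Theta_0=0,\qquad\Phi_0=1,\qquad\partial_\xi\Phi_0=1,\qquad\partial_\eta\Phi_0=0,\qquad \kappa:=\tfrac12\partial^2_\eta\Phi_0>0.
\end{equation}

By \eqref{switch}, replacing $z$ by $Sz$ changes $\Theta,\Phi,H$ and their derivatives by $O(x_k^\beta/r)$. In case (b) put
\[
\chi(\xi,\eta)=-e^{(-\alpha+i\varpi)\Theta_0}\big(c_x\partial_\xi\Phi_0+c_y\partial_\eta\Phi_0\big),\qquad \mathbf c=\mathbf c(\Phi_0,z^+).
\]
The inequalities required in (C5b) are
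\begin{equation}\label{nondeg}
\chi(1,\eta_0)\neq0,\qquad\partial_\eta\chi(1,\eta_0)\neq0 .
\end{equation}
If $\varpi\neq0$, we use the irrationality of $\varpi/\omega$ to restrict $k$ to a sequence containing both parities, along which $\Re(e^{i\varpi\tau_k}\chi)$ converges to a function $\psi$ that also satisfies \eqref{nondeg}. This convergence is unaffected by changes of $\mu$ of order $r$. If $\varpi=0$, we put $\psi=\chi$. For $z=z^++o(1)$ we then have
\begin{equation}\label{psi}
\Phi(\xi,\eta,Sz)-\Phi(\xi,\eta,z)=\frac{x_k^\alpha}{r}\big(\psi(\xi,\eta)+o(1)\big),
\end{equation}
and this may be differentiated in $(\xi,\eta)$.

Let $R_+,S_+$ be the identity, and let $R_-=R$, $S_-=S$. For $\sigma=\pm$ we define the \emph{inverse branch} $F_\sigma=R_\sigma\circ T^{-1}$, restricted to the points whose image has $z$ close to $z^+$. It is given by
\begin{equation}\label{F}
\mu+r\bar\xi=\sigma x_ke^{-\Theta},\qquad 1+r\bar\eta=\Phi,\qquad\zeta=H,
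\end{equation}
where $\Theta,\Phi,H$ are evaluated at $\big(\xi,\eta,S_\sigma(z^++r\bar\zeta)\big)$. Inverse branches near other points of the spiral are defined in the same way. We call a composition of inverse branches a \emph{word} if it has an even number of minus signs. By the symmetry, a word is a branch of a negative iterate of the Poincar\'e map. In particular, it persists under non-symmetric perturbations.

\subsection{Rescaling near the tip of the spiral}

Fix $\sigma$, and absorb $S_\sigma$ into $\Theta,\Phi,H$. Put $v=(I-rH_z)^{-1}H_\eta$, and consider the equations
\begin{equation}\label{base}
\Phi=1+r\eta,\qquad \Phi_\eta=r(1-\Phi_zv),\qquad H=\zeta,
\end{equation}
with all functions evaluated at $(\xi,\eta,z^++r\zeta)$. By \eqref{fold}, their limit has the non-degenerate solution $(1,\eta_0,H_0(1,\eta_0))$. So they have a unique nearby solution $(\xi^*,\eta^*,\zeta^*)$. Let $v$ and $\Theta^*$ denote the values of $v$ and $\Theta$ at this solution. For $h>0$ define new coordinates and a rescaled parameter by
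\[
\xi=\xi^*+r^2h^2U,\qquad\eta=\eta^*+rhY,\qquad\zeta=\zeta^*+rhYv+rh^2Z,\qquad
\hat\mu=\frac{\sigma x_ke^{-\Theta^*}-\mu-r\xi^*}{r^3h^2}.
\]

\begin{lem}\label{lem:resc}
If $h\leqslant1$ and $x_k/r^2=o(h)$, then $F_\sigma$ takes the form
\[
\bar U=\hat\mu+o(1),\qquad\bar Y=Y+h\big(U+\kappa Y^2+o(1)\big),\qquad Z=o(1).
\]
The terms $o(1)$ are functions of $(U,Y,\bar Z)$ that tend to zero with all derivatives on bounded sets.
\end{lem}

\begin{proof}
The arguments of $\Theta,\Phi,H$ differ from their values in \eqref{base} by $r^2h^2U$, $rhY$ and $r^2h(\bar Yv+h\bar Z)$. By Taylor's formula, the second equation in \eqref{F}, divided by $r^2h$, becomes
\[
\bar Y=\frac{\Phi_\eta}{r}Y+\Phi_zv\bar Y+h\Big(\Phi_\xi U+\tfrac12\Phi_{\eta\eta}Y^2+\Phi_z\bar Z+O(r)\Big).
\]
Since $\Phi_\eta/r=1-\Phi_zv$ and $\Phi_z=o(1)$, solving for $\bar Y$ gives the middle formula. As $v=H_\eta+rH_zv$, the third equation in \eqref{F} gives $Z=rH_zv(\bar Y-Y)/h+O(r)=O(r)$. The first gives $\bar U=\hat\mu+O(x_k/(r^2h))$.
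\end{proof}

\subsection{A criterion for robust cycles}\label{sec:crit}

In this subsection the terms stable and unstable refer to the words, that is, to reversed time.

Consider a sequence of systems, each with coordinates $(U,Y,Z)\in\mathbb R\times\mathbb R\times\mathbb R^{n-3}$ on a piece of $\Pi$. Let $\mathcal B$ be a product of closed balls in $U$ and $Z$. We say that a sequence of words \emph{converges to} a map $f$ on an interval $I$ if the words can be written in the cross form
\[
(\bar U,\bar Y,Z)=\mathcal C(U,Y,\bar Z),\qquad (U,\bar Z)\in\mathcal B,\quad Y\in I,
\]
where $\mathcal C$ converges in $C^1$ to $(U_0,f(Y),Z_0)$ for some interior point $(U_0,Z_0)$ of $\mathcal B$. By the implicit function theorem, compositions of words converge to the compositions of their limits.

A \emph{vertical disc} is the graph of a function $Z\mapsto(U,Y)$, defined on the whole $Z$-ball, with a small Lipschitz constant. The image of a vertical disc by a word close to $f$ contains a vertical disc, on which $Y$ is close to $f$ of the former value.

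Let $\phi_t$ be the flow of $\dot Y=1-Y^2$. In the coordinate $s=\operatorname{artanh}Y$ it is the translation by $t$.

\begin{lem}\label{lem:crit}
Let $F$ and $G$ be words such that, in any infinite concatenation of words $GF^N$, the positions of the factors $G$ are uniquely determined. Suppose that:
\begin{itemize}
\item[(i)] for each $t>0$, suitable powers of $F$ converge to $\phi_t$ near $[-1,1]$;
\item[(ii)] $G$ converges to a diffeomorphism $g$ of an interval $I\subset(-1,1)$ onto an interval in $(-1,1)$ that lies to the left of $I$;
\item[(iii)] in the coordinate $s$, the function $|g'|$ takes values both greater and less than $1$.
\end{itemize}
Then all but finitely many of the systems have a robust heterodimensional cycle. It is enough that (i) and (ii) hold with a fixed accuracy and for finitely many $t$, both depending only on $g$ and $\mathcal B$.
\end{lem}

\begin{proof}
We use the coordinate $s$. Choose interior points $s_1,s_2\in I$ with $|g'(s_1)|>1>|g'(s_2)|$, and put $s_i'=g(s_i)$. By (ii), any point close to $s'_1$ or $s_2'$ can be taken to either of $s_1,s_2$ by some $\phi_t$ with $t>0$.

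Let $|(g^{-1})'|\leqslant\lambda_0<1$ near $s_1'$, and fix $K>1/(1-\lambda_0)$. Let $J\subset J'$ be the intervals centred at $s_1'$ of radii $\delta$ and $K\delta$, with $\delta$ small. For $s\in J$, the map $g\circ\phi_{s_1-s}$ takes $s$ to $s_1'$, and its inverse contracts $J'$ into the interior of $J'$. Choose finitely many of these maps so that each point of $J$ is taken by one of them into the middle half of $J$. Let $G_i=GF^{N_i}$ be the corresponding words.

Solve the middle equation of the cross form of $G_i$ for $Y$. Then $(\bar U,Y,Z)$ becomes a function of $(U,\bar Y,\bar Z)$ that contracts $\mathcal B\times J'$ into its interior. Hence every two-sided sequence of the $G_i$ is realised by exactly one orbit in $\mathcal B\times J'$. These orbits form a hyperbolic set $\Lambda$ with a one-dimensional stable direction, whose local unstable manifolds are graphs over $(Y,Z)$. By the first assumption the coding is injective. So $\Lambda$ generates a suspended full shift, which is a basic set of the flow.

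Every vertical disc in $\{s\in J\}$ has an image by some $G_i$ that contains another such disc. Repeating this, we obtain a nested sequence of compact subsets of the initial disc, and their intersection lies in $W^s(\Lambda)$. Thus every vertical disc in $\{s\in J\}$ meets $W^s(\Lambda)$.

The map $g\circ\phi_{s_2-s_2'}$ has the attracting fixed point $s_2'$. The corresponding word has a hyperbolic fixed point $Q$. Its local unstable manifold is a vertical disc, and its local stable manifold is a graph over $(U,Y)$ which meets all vertical discs with $s$ close to $s_2'$.

The word corresponding to $g\circ\phi_{s_1-s_2'}$ takes $W^u_{loc}(Q)$ across a vertical disc in $\{s\in J\}$. So $W^u(Q)$ meets $W^s(\Lambda)$. Next, a local unstable manifold of $\Lambda$ contains a vertical disc in $\{s=s_1'\}$. The word corresponding to $g\circ\phi_{s_2-s_1'}$ takes it across $W^s_{loc}(Q)$.

We used only that finitely many cross forms are $C^1$-close to their limits. This persists under $C^1$-small perturbations of the vector field. For the flow in forward time, $\Lambda$ has index 2 and $Q$ has index 3.
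\end{proof}

\begin{lem}\label{lem:cycle}
Let each system of the sequence depend continuously on a parameter in a connected set, and let all convergence be uniform in this parameter. Suppose that a word converges to an increasing map with a repelling fixed point $Y_-$, an attracting fixed point $Y_+$, both hyperbolic, and no fixed points between them. Suppose that another word converges to $g$ near $Y_+$. If $g(Y_+)-Y_-$ takes values of both signs, bounded away from zero, then eventually some parameter value gives a heterodimensional cycle associated with periodic orbits of indices 2 and 3.
\end{lem}

\begin{proof}
The points $Y_-$ and $Y_+$ continue to hyperbolic fixed points $P$ and $Q$ of the first word. The manifold $W^u_{loc}(P)$ contains a vertical disc with $Y$ between $Y_-$ and $Y_+$. Its iterates meet $W^s_{loc}(Q)$.

The second word takes $W^u_{loc}(Q)$ across a vertical disc, while $W^s_{loc}(P)$ is the graph of an almost constant function of $U$. The disc and this curve contain a unique pair of points with the same $(U,Z)$. The difference of their $Y$-coordinates is continuous in the parameter and close to $g(Y_+)-Y_-$. Hence it vanishes somewhere.
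\end{proof}

The image of such a cycle by $R$ is the second cycle of a symmetric pair.

\subsection{The two limit flows}

Assume now that $3\rho<\min\{1,\alpha\}$. Then $\alpha>1$ in case (a), and $\alpha<1$ in case (b). Use the coordinates of Lemma \ref{lem:resc} for $\sigma=+$, with
\[
h^2=\frac{x_k^{\min\{1,\alpha\}}}{|r|^3}\asymp x_k^{\min\{1,\alpha\}-3\rho}\longrightarrow0 .
\]
The lemma applies, since $x_k/(r^2h)\leqslant|r|h$.

Compare $F_-$ with $F_+$ in these coordinates. The change of sign in \eqref{F} adds $-2x_k(1+o(1))/(r^3h^2)$ to $\bar U$. The change from $z$ to $Sz$ adds $O(r)$ to $Z$. It also adds the change in $\Phi$, divided by $r^2h^2$, to the bracket in the formula for $\bar Y$. This last term is $o(1)$ in case (a), because $\beta>1$, and is given by \eqref{psi} in case (b). Therefore $F_\pm$ have the form
\begin{equation}\label{Fpm}
\bar U=U_\pm+o(1),\qquad\bar Y=Y+h\big(U+V_\pm+\kappa Y^2+o(1)\big),\qquad Z=o(1),
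\end{equation}
where $(U_+,V_+)=(\hat\mu,0)$ and
\[
(U_-,V_-)=(\hat\mu-2\sgn r,\ 0)\quad\text{in case (a)},\qquad
(U_-,V_-)=(\hat\mu,\ \psi(1,\eta_0)\sgn r)\quad\text{in case (b)}.
\]
In both cases $U_-+V_-$ differs from $U_++V_+$ by a non-zero constant, which depends only on the parity of $k$. Fix this parity, keep $\hat\mu$ bounded, and let $\mathcal B$ contain the points $(U_\pm,0)$ in its interior.

\begin{lem}\label{lem:flow}
If $N$ is even and $Nh\to t>0$, then $F_\pm^N$ converges to the time-$t$ map of $\dot Y=U_\pm+V_\pm+\kappa Y^2$. This holds on every compact interval where that map is defined, uniformly in $\hat\mu$.
\end{lem}

\begin{proof}
Fix the boundary data $(U_0,Y_0,Z_N)$. Take any sequences $U_1,\dots,U_N$ close to $U_\pm$ and $Z_0,\dots,Z_{N-1}$ close to $0$. The middle equation in \eqref{Fpm} then determines $Y_1,\dots,Y_N$. Since $Nh$ is bounded, the discrete Gronwall inequality shows that these values stay near the trajectory of $Y_0$. It also shows that their derivatives with respect to all the data are bounded in the maximum norm.

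The other two equations therefore define a contraction, with constant $o(1)$, on the space of such sequences. Its fixed point satisfies $U_i=U_\pm+o(1)$ for $i\geqslant1$ and $Z_i=o(1)$ for $i<N$, in $C^1$ with respect to the boundary data. The first step changes $Y$ by $O(h)$. Each later step is a step of the Euler scheme with an error $o(h)$ in $C^1$. The claim follows.
\end{proof}

After a linear change of $Y$ and a positive rescaling of time, the two vector fields become, in some order,
\[
\dot Y=a+1-Y^2\qquad\text{and}\qquad\dot Y=a-1-Y^2,
\]
where $a$ is a non-constant affine function of $\hat\mu$.

Let $a=0$. Take for $F$ the square of the branch that gives the first field. Take for $G$ the even power of the other branch that approximates the map $g$ of the second flow with $g(1/2)=-1/2$. In the coordinate $s$, the derivative of $g$ at the point $Y$ is
\[
\frac{\mathcal R(g(Y))}{\mathcal R(Y)},\qquad\text{where}\quad\mathcal R(Y)=\frac{1+Y^2}{1-Y^2}.
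\]
It is greater than 1 slightly to the left of $Y=1/2$, and less than 1 slightly to the right. So Lemma \ref{lem:crit} applies with a small interval $I$ around $1/2$. By its last sentence, there is $a_0>0$ such that a robust cycle exists whenever $|a|\leqslant a_0$ and $k$ is large.

Next, let $g$ be the time-$\pi/2$ map of the second flow. The fixed points of the first flow are $Y_\pm=\pm\sqrt{1+a}$. The quantity $g(Y_+)-Y_-$ is strictly increasing in $a$ and vanishes at $a=0$. So Lemma \ref{lem:cycle} applies on any interval of $\mu$ over which $a$ runs from $-a_0$ to $a_0$.

It remains to find such intervals. Let $\mu$ vary from $-2|r_k|$ to $2|r_k|$, where $r_k$ is taken at $\mu=0$. The quantities $r$, $x_k$ and $h$ change by factors $1+O(kr_k)$. The parameter $\hat\mu$ is continuous, and its values at the two ends have opposite signs and tend to infinity. Hence there is an interval on which $a$ ranges over $[-a_0,a_0]$. On this interval $\mu=-r_k(1+o(1))$, so the two parities of $k$ give the two sides of $\mu=0$.

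All the orbits involved have flight times $\tau_k+o(1)$ near $O$. They therefore lie in $\mathcal U$ for large $k$. Theorem \ref{thm1} is proved.\qed

\subsection{Proof of Lemma \ref{lem:map}}\label{sec:lem1}

We use a standard fact on linear equations. Let $-\kappa_0$ be the largest real part of the eigenvalues of a matrix $\mathcal A$, and let the eigenvalues with this real part be semisimple. Denote by $\mathcal A_0$ the restriction of $\mathcal A$ to their invariant subspace. Consider
\[
\dot W=(\mathcal A+E_\tau(t))W,\qquad0\leqslant t\leqslant\tau,\qquad\|E_\tau(t)\|\leqslant C\big(e^{-\delta t}+e^{-\delta(\tau-t)}\big).
\]
By Gronwall's inequality, the evolution operator from time $s$ to time $t\geqslant s$ is $O(e^{-\kappa_0(t-s)})$. Without semisimplicity this holds for every smaller exponent.

Suppose also that $E_\tau(t)$ and $E_\tau(\tau-t)$ converge as $\tau\to\infty$, for each $t$. Then
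\begin{equation}\label{lin}
W(\tau)=\Psi^{out}e^{\mathcal A_0\tau}\Psi^{in}W(0)+o(e^{-\kappa_0\tau}).
\end{equation}
Here $\Psi^{in}$ is given by the leading asymptotics, as $t\to+\infty$, of the solutions of the first limit equation. The injective map $\Psi^{out}$ gives the values at the end point of the solutions of the second limit equation that behave as $e^{\mathcal A_0t}$ in the past. To obtain \eqref{lin}, split $[0,\tau]$ at $K$ and $\tau-K$. On the middle part the evolution differs from $e^{\mathcal A(\tau-2K)}$ by $O(e^{-\delta K}e^{-\kappa_0(\tau-2K)})$. Now let $\tau\to\infty$ and then $K\to\infty$.

\emph{Formula \eqref{T}.} Put $x(t)=e^{t-\tau}$, and write $\mathcal N=E(x,w)w$ with $E=O(|x|+|w|)$. Since $\mathcal N$ is small, $w(t)$ decays exponentially. The fact above then gives $w(t)=O(e^{-\rho t})$, and \eqref{lin} holds with $\mathcal A_0=A_0$. The equations for $(y_1,y_2)$ are linear at $x=0$, so $\Psi^{in}w(0)=(y_1(0),y_2(0))$. The range of $\Psi^{out}$ is the tangent plane to $W^{uE}(O)\cap\{x=1\}$. Composing with the global map from $\{x=1\}$ to $\Pi$, we obtain \eqref{T}. The independence of $a_x$ and $a_y$ is condition (C1).

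\emph{The estimate of $\Delta$.} Let $w_1,w_2$ be the solutions with the same $x(t)$ and with $w_2(0)=Sw_1(0)$. Then $Sw_1$ solves the system with $-x(t)$ and has the same initial value as $w_2$. Since $\mathcal N(x,w)-\mathcal N(-x,w)=O(x|w|)$, we get
\begin{equation}\label{w2}
w_2-Sw_1=O\big(x(t)e^{-\rho t}\big).
\end{equation}

Split $w=(w^e,w^o)$ into the parts that are even and odd under $S$. The difference $w_2-w_1$ satisfies the linear equation with the matrix $A+\bar{\mathcal N}$, where $\bar{\mathcal N}$ is the mean of $D_w\mathcal N$ over the segment from $w_1$ to $w_2$. Consider the block $\bar{\mathcal N}_{eo}$ that acts from the odd part to the even part. By the symmetry, it vanishes when $x=0$ and $w_2=Sw_1$. So \eqref{w2} gives $\bar{\mathcal N}_{eo}/x=K_0+O(x+e^{-\rho t})$ for a constant matrix $K_0$. Hence
\[
W=\Big(\frac{w_2^e-w_1^e}{x},\ w_2^o-w_1^o\Big)\qquad\text{satisfies}\qquad
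\dot W=\left[\begin{pmatrix}A_e-I&K_0\\0&A_o\end{pmatrix}+O(x+e^{-\rho t})\right]W ,
\]
where $A_e,A_o$ are the blocks of $A$. The coefficients converge at both ends.

The largest real part of the eigenvalues of the constant matrix is $-\min\{1+\rho,\alpha\}$. Also $W(0)=(0,-2w_1^o(0))$ and $W(\tau)=w_2(\tau)-w_1(\tau)$. This proves \eqref{switch} in case (a). In case (b) we have $\alpha<1+\rho$, so the leading eigenvalues are the simple leading eigenvalues of $A_o$. Formula \eqref{lin} then gives the asymptotics of $\Delta$.

\emph{Derivatives.} Append to \eqref{nf} the variational equation for a variation of the initial point with $\delta x=\mathrm{const}\cdot x$. The extended system again has the form \eqref{nf} and is symmetric, with linear part $\operatorname{diag}(A,A)$. So the same upper bounds hold for the first derivatives in $(\tau,y,z)$ and, by induction, for all derivatives. By interpolation, the remainders that tend to zero do so with all derivatives.\qed

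\medskip
We also check that (C5) is dense. The conditions on the eigenvalues clearly are. In case (b), the vector $\Psi^{in}W(0)$ is the leading asymptotic coefficient of $-2w^o(t)$ along the orbit in $W^s_{loc}(O)$. It is a submersion as a function of $z$ near $O$, so it is non-zero after a small change of $z^+$.

The ranges of the maps $\Psi^{out}$ for $w$ and for $W$ intersect only at zero. Indeed, they correspond to solutions of the variational equation along $W^u(O)$ with different growth rates. So, by changing the derivative of the global map, we can vary $(c_x,c_y)$ freely while keeping $\mathbf a$. At $(1,\eta_0)$ we have $\chi=-c_x$ and $\partial_\eta\chi=-2\kappa c_y+\mathrm{const}\cdot c_x$. Hence \eqref{nondeg} can be achieved.

\section{Proof of Theorem \ref{thm2}}

We find a saddle-node whose strong-stable and strong-unstable manifolds intersect, and then unfold it within the family. In this section $W^{ss}$ and $W^{uu}$ refer to forward time. By a \emph{pass} we mean a forward step $q\mapsto T(R_{\sgn x}\,q)$.

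If $\nu(X_{0,\varepsilon})<0$ for arbitrarily small $\varepsilon$, Theorem \ref{thm1} applies. Otherwise, note that $\nu<4$. We can then find a segment $[\varepsilon_1,\varepsilon_2]$ arbitrarily close to $0$ and an integer $L\geqslant1$ such that, at $\mu=0$,
\begin{equation}\label{theta}
\theta:=2-2^{L-2}\nu\in(0,1)\quad\text{on }[\varepsilon_1,\varepsilon_2],\qquad\theta(\varepsilon_1)\neq\theta(\varepsilon_2).
\end{equation}
As $\nu>0$, we have $3\rho>1$ in case (a) and $\alpha<3\rho$ in case (b). We work in a thin rectangle $[-\mu_0,\mu_0]\times[\varepsilon_1,\varepsilon_2]$.

\subsection{The saddle-node}

Put $\sigma=\sgn m_2'(0)$ and $F=F_\sigma$. Apply Lemma \ref{lem:resc} with $h=1$, regarding $\hat\mu$ for a moment as an independent parameter. The limit map $\bar U=\hat\mu$, $\bar Y=Y+U+\kappa Y^2$, $Z=0$ has a non-degenerate saddle-node at $\hat\mu=0$. By the implicit function theorem, $F$ has a non-degenerate saddle-node $q_*$ at $\hat\mu=\hat\mu_*$, where $\hat\mu_*=o(1)$ is a smooth function on the rectangle. One multiplier of $F$ is $o(1)$, one equals 1, and the others tend to infinity. At $q_*$ we have
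\[
x=\sigma x_k(1+o(1)),\qquad\Phi_\eta=r(1+o(1)).
\]
Let $\Sigma$ be the set of $(\mu,\varepsilon)$ where $\hat\mu=\hat\mu_*$. On this set $\mu=-r(1+o(1))$. The function $\hat\mu-\hat\mu_*$ has opposite signs on the sides $\mu=\pm\mu_0$. Until Section \ref{sec:unf} the parameters belong to $\Sigma$.

We need two cone properties.

\emph{Discs.} Call a \emph{disc} the graph of a function $z\mapsto(x,y)$ with a small derivative, defined on a fixed ball around $z^+$. Consider its image by an inverse branch. Given $\bar z$, the last equation in \eqref{F} determines the corresponding point of the original disc by the contraction principle. The $z$-derivatives of $\Theta,\Phi,H$ are $o(1)$, so the coordinates $(\xi,\eta,\zeta)$ of that point have derivatives $o(1)$ in $\bar z$. It follows that the image is a disc along which $\ln|x|$ and $y$ have slopes $o(1)$. The same holds for every pass with a long flight time, since $m_1m_2'-m_1'm_2\neq0$. In particular, $W^{ss}(q_*)$ contains an $F$-invariant disc $D_0$ through $q_*$.

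\emph{Flat vectors.} Define the \emph{slope} of a tangent vector as $|(\delta y,\delta z)|/|\delta\tau|$, where $|x|=e^{-\tau}$. Define the \emph{margin} of a pass as $\mathfrak m=e^{\rho\tau}|\partial_\tau\bar x|$, where $\bar x$ is the $x$-component of $T$. We call a vector \emph{flat} if its slope is $o(\mathfrak m)$. By \eqref{T}, the image of a flat vector satisfies
\begin{equation}\label{flat}
\delta\bar x=\partial_\tau\bar x\,\delta\tau\,(1+o(1)),\qquad|(\delta\bar y,\delta\bar z)|\leqslant C|\delta\bar x|/\mathfrak m ,
\end{equation}
so its slope is at most $C|\bar x|/\mathfrak m$.

For the passes with $\tau$ close to $\tau_k$, which we call \emph{fold passes}, $\mathfrak m\asymp|\Phi_\eta|$. Recall that $x_k=o(r^2)$. Hence, along consecutive fold passes with $|\Phi_\eta|\geqslant|r|/2$, flat vectors stay flat, with slope $O(x_k/r)$. Each such pass multiplies $|\delta\tau|$ by at least $\mathrm{const}\cdot r^2/x_k$. In particular, $W^{uu}(q_*)$ is flat at $q_*$.

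Finally, the Jacobian $\partial(\bar x,\bar y)/\partial(x,y)$ of $T$ has the sign $\sigma$ for all long flight times. At the pass through $q_*$ we have $\partial_x\bar x=m_2'(0)r^2x_k^{-1}(1+o(1))$. By the choice of $\sigma$, the strong-unstable multiplier of $q_*$ is therefore positive.

\subsection{The strong-unstable manifold}

Let $\tau_j'=\tau'_0+\pi j/\omega$ be the zeros of $\Re(a_xe^{i\omega\tau})$. The passes with $\tau$ close to some $\tau'_j$ will be called \emph{regular}. Their margins are bounded away from zero, and the sign of $\partial_x\bar x$ alternates with $j$.

\begin{lem}\label{lem:uu}
Fix $\theta_0>0$. For large $k$, the manifold $W^{uu}(q_*)$ contains two curves $\ell_0,\ell_1$ that depend continuously on the parameters. Each is the graph of a function of $x$, $|x|\leqslant x_k^{\theta_0}$, with a bounded derivative and with values $(1,z^+)+o(1)$. Their tangent vectors are flat at all preceding passes. The signs of $\partial_x\bar x$ at these passes do not depend on the parameters. These signs are the same for $\ell_0$ and $\ell_1$, except at the last pass, where they are opposite.
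\end{lem}

\begin{proof}
Write $|x|=x_ke^{-t}$, and let $t_*$ be the value of $t$ at $q_*$. Take the branch of $W^{uu}(q_*)$ along which the margin increases. Suppose that an initial arc of it is a graph over a $t$-interval of length at most a small fixed $t_0$, with slope $O(x_k/r)$. Since $m_1''(0)\neq0$, the margin along the arc is $\asymp|r|+|t-t_*|$.

By \eqref{flat}, $x$ is monotone along the image of the arc. As the multiplier is positive, the image starts in the same direction as the arc. Its part over $|t-t_*|\leqslant t_0$ again has slope $O(x_k/r)$, and is either at least twice as long as the arc or of length $t_0$. So after finitely many steps we obtain an arc of length $t_0$.

The image of this arc reaches $|x|\asymp|r|$. It therefore contains a curve over any range $|x|\asymp x_k^{1/2}$, with one sign of $x$ and with slope $O(x_k^{1/2}/r)=o(1)$.

Now let a curve of slope $o(1)$ lie over a fixed neighbourhood of $\tau=\tau_j'$, where $j=\lfloor k/2^i\rfloor$ and $i\geqslant1$. By \eqref{T} and \eqref{flat}, its image is a graph with a bounded derivative over $|x-\mu|\leqslant\mathrm{const}\cdot x_k^{\rho/2^i}$. Since $|\mu|\asymp x_k^\rho$ and $\rho<1/2$, the image covers $|x|\leqslant\mathrm{const}\cdot x_k^{\rho/2^i}$, and hence the corresponding range for $i+1$. Repeat this until $\rho/2^i<\theta_0$. In the last step use $j$ for $\ell_0$ and $j+1$ for $\ell_1$.
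\end{proof}

\subsection{The strong-stable manifold}

We now switch to the other loop once, and then follow the original one. Put
\[
D_1=F_{-\sigma}D_0,\qquad D_{i+1}=FD_i\quad(i\geqslant1).
\]
These discs lie in $W^{ss}(q_*)$. Let $q_i\in D_i$ be the point with the same $z$-coordinate as $q_*$, and write $y(q_i)-y(q_*)=r^2E_i$.

\begin{lem}\label{lem:ss}
The discs $D_1,\dots,D_L$ are defined, and $\delta_L:=r^2E_L$ satisfies $|\delta_L|\asymp|r|^\theta$. Along the forward orbit of any point of $D_L$ with $z-z^+=O(\delta_L)$ we have $|\Phi_\eta|\geqslant|r|/2$. The signs of $\delta_L$ and of these values of $\Phi_\eta$ do not depend on the parameters.
\end{lem}

\begin{proof}
Let $q_i'\in D_i$ be the forward image of $q_{i+1}$. For $i=0$, the last equation in \eqref{F} and the small slope of $D_0$ show that $z(q_0')-z(q_*)=O(x_k^\beta)$. So the coordinates $(\xi,\eta)$ of $q_0'$ and $q_*$ differ by $o(x_k^\beta/r)$. The second equation in \eqref{F} then gives
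\[
E_1=O(x_k^\beta/r^3)=o(1)\quad\text{in case (a)},\qquad
E_1=\sigma\frac{x_k^\alpha}{r^3}\big(\psi(1,\eta_0)+o(1)\big)\to\infty\quad\text{in case (b)}.
\]

For $i\geqslant1$, the same equation for $\zeta$ shows that $z(q_i')-z(q_*)$ is bounded by a constant times the distance between $q_i'$ and $q_*$ in $(x,y)$. As long as $rE_i\to0$, we obtain
\[
\eta(q_i')-\eta(q_*)=rE_i(1+o(1))+o(x_k/r),\qquad\xi(q_i')-\xi(q_*)=\frac{x_k}{r}(\varkappa_i+o(1)),
\]
where $\varkappa_1=-2\sigma$ and $\varkappa_i=0$ for $i\geqslant2$. By \eqref{fold} and Taylor's formula,
\[
E_{i+1}=(\kappa+o(1))E_i^2+O(E_i)+\frac{x_k}{r^3}(\varkappa_i+o(1)).
\]

We have $x_k/|r|^3\asymp|r|^{-(3-1/\rho)}$, and in case (b) also $E_1^2\asymp|r|^{-(6-2\alpha/\rho)}$. These two exponents differ by (C5b). Hence, in both cases,
\[
|E_i|\asymp|r|^{-2^{i-2}\nu}\qquad(2\leqslant i\leqslant L).
\]
If $L=1$, then $\nu>2$, so we are in case (b) with $\alpha<2\rho$, and this formula holds for $i=1$. By \eqref{theta}, $rE_i\to0$ for $i<L$, so the induction is justified. It also gives $|\delta_L|\asymp|r|^\theta$.

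At the pass from $q_{i+1}$ to $q_i'$, with $1\leqslant i<L$, we have
\[
\Phi_\eta/r=1+o(1)+(2\kappa+o(1))E_i,
\]
and $E_i$ tends either to zero or to infinity. At the pass from $q_1$ to $q_0'$ we have $\Phi_\eta/r=1+o(1)$ in case (a). In case (b), formula \eqref{psi} gives
\[
\Phi_\eta/r=1+o(1)+\sigma\frac{x_k^\alpha}{r^2}\big(\partial_\eta\psi(1,\eta_0)+o(1)\big),
\]
where $x_k^\alpha/r^2$ tends to zero if $L>1$, and to infinity if $L=1$. All later passes start on $D_0$ and have $\Phi_\eta/r=1+o(1)$.

For the orbit in the statement, $z$ differs from $z(q_*)$ by $O(\delta_L)$ on $D_L$ and by $O(r)$ afterwards. This changes $\Phi_\eta/r$ by $o(\delta_L/r)$ at the first pass and by $o(1)$ at the others. The first error is negligible as well. Indeed, $\delta_L/r\asymp rE_{L-1}^2=o(E_{L-1})$ for $L>1$, and $\delta_L/r\asymp x_k^\alpha/r^2$ for $L=1$, in absolute value. All the signs are those of leading coefficients which do not vanish on $[\varepsilon_1,\varepsilon_2]$.
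\end{proof}

\subsection{The homoclinic orbit}

Put $r'_l=e^{-\rho\tau_l'}\Re(a_ye^{i\omega\tau_l'})$ and $\varrho=\delta_L/r_l'$. By Lemma \ref{lem:ss},
\[
\ln|\varrho|=\frac{\pi\rho}{\omega}(l-\theta k)+O(1).
\]
Choose $l=l(k)$ so that $l/k\to(\theta(\varepsilon_1)+\theta(\varepsilon_2))/2$, with the parity for which $\varrho>0$. Then $\varrho$ tends to zero on one of the sides $\varepsilon=\varepsilon_1$, $\varepsilon=\varepsilon_2$, and to infinity on the other. This is the only place where the second parameter is essential.

Fix a small $\delta_0>0$, and suppose that $|\varrho-1|\leqslant\delta_0$. On $D_L$ we have $x-\mu=O(r)=o(r'_l)$. By \eqref{T}, an inverse branch with $\tau$ close to $\tau'_l$ takes $D_L$ to a disc $D_{L+1}$ on which
\[
|x|\asymp x_k^\theta,\qquad y=\varrho+o(1).
\]
Either sign of $x$ is available, according to the sign of the branch. Apply Lemma \ref{lem:uu} with $\theta_0<\min\theta$, and let $\ell$ be one of $\ell_0,\ell_1$. There is a unique pair of points of $D_{L+1}$ and $\ell$ with the same $(x,z)$. Call the difference of their $y$-coordinates the \emph{gap}. It equals $\varrho-1+o(1)$. Where it vanishes, $W^{ss}(q_*)$ and $W^{uu}(q_*)$ share a homoclinic orbit.

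This orbit has three properties.

First, $W^{ss}(q_*)$ is transverse along it to the centre-unstable manifold. Indeed, the inverse branches take discs to discs, and discs are transverse to the centre-unstable eigenspace at $q_*$.

Second, $W^{uu}(q_*)$ is transverse along it to the centre-stable manifold. Indeed, the tangent vector to $\ell$ is flat at the regular pass from $D_{L+1}$ to $D_L$. By Lemma \ref{lem:ss} and \eqref{flat}, it stays flat at all later passes and is expanded at each of them by a large factor.

Third, the tangent spaces to $W^{ss}$ and $W^{uu}$ along the orbit have a one-dimensional quotient, which we orient by $\partial_y$. The sign of the map induced on this quotient by a pass is the product of two signs. One is the sign of the Jacobian in $(x,y)$, and the other is the sign of the change of $\delta x$ for a flat vector. The reflection $R$ reverses both, so the product is $\sigma\sgn\partial_x\bar x$. It equals $+1$ near $q_*$. By Lemmas \ref{lem:uu} and \ref{lem:ss}, the product of these signs over the whole orbit does not depend on the parameters, and is opposite for $\ell_0$ and $\ell_1$. We choose $\ell$ so that it is positive.

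\subsection{Unfolding of the saddle-node}\label{sec:unf}

Now fix a large $k$. The asymptotic notation below refers to a new small parameter $h\to0$.

We use the centre manifold theorem \cite{hps77}, \cite[Chapter 5]{sstc}. Near $q_*$ there are centre-stable and centre-unstable manifolds of any given finite smoothness, carrying smooth invariant strong foliations, and all these objects depend smoothly on the parameters. Straightening them, we obtain coordinates $(\su,\sy,\sz)$, for all parameters in a neighbourhood of the compact set $\Sigma$, in which $F$ has the cross form
\begin{equation}\label{fen}
\bar\su=P_1\su,\qquad\sz=P_2\bar\sz,\qquad\bar\sy=\varphi(\sy)+\su P_3\bar\sz,\qquad\varphi(\sy)=\sy+a-\sy^2+O(|\sy|^3+|a\sy|).
\end{equation}
Here $P_i$ are $C^1$ functions of $(\su,\sy,\bar\sz)$, with $|P_1|,\|P_2\|<1/4$. The continuous function $a$ of the parameters has the sign of $\hat\mu_*-\hat\mu$. Let $\mathcal B$ be a small box in $(\su,\sz)$.

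Take $a=h^2$ and $h^{-1/2}\leqslant N=O(1/h)$. Let $\sy_0$ be such that $\varphi^i(\sy_0)=O(h)$ for $0\leqslant i\leqslant N$. We claim that the cross form of $F^N$ is
\begin{equation}\label{FN}
(\su_N,\sy_N,\sz_0)=\big(0,\varphi^N(\sy_0),0\big)+O(2^{-N})\quad\text{in }C^1 .
\end{equation}
Indeed, substitute $\su_i=3^{-i}\tilde\su_i$ and $\sz_i=3^{i-N}\tilde\sz_i$ in \eqref{fen}. This gives
\[
\tilde\su_{i+1}=3P_1\tilde\su_i,\qquad\tilde\sz_i=3P_2\tilde\sz_{i+1},\qquad\sy_{i+1}=\varphi(\sy_i)+3^{1-N}\tilde\su_iP_3\tilde\sz_{i+1}.
\]
The products of $\varphi'$ along the orbit are bounded. So the last equation determines $\sy_i=\varphi^i(\sy_0)+O(N3^{-N})$ in $C^1$, as a function of $\sy_0$ and the two other sequences. The first two equations are then a contraction for these sequences. Its fixed point has bounded derivatives with respect to $(\su_0,\sy_0,\sz_N)$, which proves \eqref{FN}.

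In particular, in the coordinate $Y=\sy/h$, the word $F^N$ converges to $\phi_t$ if $N$ is even and $Nh\to t>0$.

Let $\mathcal G$ be the composition of the inverse branches along the homoclinic orbit, from a point of the $\sz$-axis to a point of the $\su$-axis, both inside $\mathcal B$. By compactness, the number of its factors can be taken independent of the parameters. Choosing the sign of $x$ on $D_{L+1}$, and adding one factor $F$ if necessary, we make $\mathcal G$ a word.

By the first property of the homoclinic orbit, $\mathcal G$ has a cross form near $(\su,\sy,\bar\sz)=0$, for all parameters close to those where the gap vanishes. Its middle equation, at $\su=0$ and $\bar\sz=0$, is
\[
\bar\sy=b+B_1\sy+O(\sy^2).
\]
The second property means that $B_1\neq0$, and the third gives $B_1>0$.

Extend $\ell$, $D_{L+1}$, $\varrho$ and the gap to parameters near $\Sigma$, by applying the same finite compositions to the $\su$-axis and the $\sz$-axis. Both $b$ and the gap measure the separation of the same two manifolds. So they differ by a continuous non-zero factor.

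For small $h$, the set $\{a=h^2\}$ lies near $\Sigma$ and separates the sides $\mu=\pm\mu_0$ of the rectangle. It therefore contains a continuum joining the other two sides. Recall that if a continuous function on a continuum takes two values, then some subcontinuum is mapped exactly onto the segment between them. Apply this first to $\varrho$ and then to the gap. We obtain a continuum on which $b$ is defined and takes values of both signs, bounded away from zero independently of $h$. Applying it once more, we obtain a continuum on which $B_0:=b/h$ ranges over any prescribed bounded segment.

Put $m=\lceil h^{-1/2}\rceil$ and $G=F^m\mathcal GF^m$. Since $mh\to0$ and $2^{-m}/h\to0$, formula \eqref{FN} shows that $G$ converges, uniformly on these continua, to
\[
g(Y)=B_0+B_1Y .
\]
The coefficient $B_1$ stays in a compact subset of $(0,\infty)$. Hence $g(1)+1=B_0+B_1+1$ takes values of both signs, and Lemma \ref{lem:cycle} gives a cycle associated with periodic orbits.

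To obtain a robust cycle, fix a small $\vartheta>0$ and put
\[
Y_1=\sqrt{1-\vartheta},\qquad Y_2=-\sqrt{1-B_1\vartheta}.
\]
By the intermediate value theorem, the continuum contains a parameter value with $g(Y_1)=Y_2$. Pass to a sequence $h\to0$ along which these values converge. In the coordinate $s$, the derivative of $g$ is
\[
\frac{B_1(1-Y^2)}{1-g(Y)^2}.
\]
It equals 1 at $Y_1$, and it is strictly decreasing there because $Y_1>0>Y_2$. The word $G$ contains the fold branch $F_{-\sigma}$ exactly once, so its positions in a concatenation are uniquely determined. Thus Lemma \ref{lem:crit} applies to $F^2$ and $G$, with a small interval $I$ around $Y_1$. The cycle it gives persists on an open set of parameter values.

All flight times used above tend to infinity with $k$, so the cycles lie in $\mathcal U$. The segment $[\varepsilon_1,\varepsilon_2]$ can be taken arbitrarily close to $0$, and $\mu=O(r_k)$. Theorem \ref{thm2} is proved.\qed

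\end{document}
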